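# Product Schur triples: the exponent for every number of colours, and sharp results for few colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_k(n)$ be the least number of integers that must be deleted from $\{2,\dots,n\}$ so that the rest can be $k$-coloured with no monochromatic $xy=z$. Mattos, Mergoni Cecchelli and Parczyk bounded $D_k(n)$ between two powers of $n$, whose exponents already differ for $k=4$. We prove that $D_k(n)=n^{1/I(k)+o(1)}$ for every $k$, where $I(k)$ is the Schur number for real intervals. The same exponent governs the minimum number of monochromatic solutions in a $(k+1)$-colouring. We also show that $D_3(n)=\lfloor n^{1/14}\rfloor-1$ for large $n$. Finally, the minimum numbers of monochromatic solutions in three and four colours are asymptotic to $\frac1{10}(2n)^{1/5}\log n$ and $\frac1{28}(2n)^{1/14}\log n$.

## 1. Introduction

A colouring is *sum-free* if it has no monochromatic $x+y=z$, and *product-free* if it has no monochromatic $xy=z$. In both cases $x=y$ is allowed. We write $[2,t]$ for the set of integers between $2$ and $t$. We study two quantities.

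* $D_k(n)$ is the least number of elements whose deletion from $[2,n]$ leaves a set with a product-free $k$-colouring. In the notation of [MMP], $g_*(k,n)=n-D_k(n)$.
* $M_r(n)$ is the minimum, over all $r$-colourings of $[2,n]$, of the number of monochromatic ordered triples $(x,y,z)$ with $xy=z$.

The Schur number $S(k)$ is the least $N$ such that $\{1,\dots,N\}$ has no sum-free $k$-colouring. The number $S'(k)$ is defined in the same way, with $x+y+1=z$ also forbidden. Following [ACOS], the *interval Schur number* $I(k)$ is the infimum of those $T$ for which the real interval $[1,T]$ has no sum-free $k$-colouring. Colouring reals by their integer parts gives the first inequality in
$$S'(k)\le I(k)\le S(k),$$
and the second is immediate. For $k=1,2,3$ the three numbers agree and equal $2,5,14$. However, $S'(4)=41$ and $S(4)=45$ (see [MMP]).

### Previous results

Mattos, Mergoni Cecchelli and Parczyk [MMP, Theorem 1.1] proved
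$$(1-o(1))\,n^{1/S(k)}\le D_k(n)\le n^{1/S'(k)}. \tag{1}$$
They also proved $M_2(n)\ge n^{1/3-o(1)}$. The problem of determining $M_r(n)$ is due to Prendiville, who posed it for $r=3$.

The best bounds I know for $M_r(n)$ are those of Aragão, Chapman, Ortega and Souza [ACOS]:
$$c_k\,n^{1/S(k)}\le M_{k+1}(n)\le C_k\,n^{1/I(k)}\log n. \tag{2}$$
They also proved $M_2(n)\sim\frac14(2n)^{1/2}\log n$ and a stability theorem for two colours. For three and four colours, (2) leaves a logarithmic gap. For five or more colours it leaves the exponent open; see their Question 6.1.

### New results

Our first theorem identifies the exponent in both (1) and (2), for every $k$.

**Theorem 1.** For every fixed $k\ge1$,
$$D_k(n)=n^{1/I(k)+o(1)}\qquad\text{and}\qquad M_{k+1}(n)=n^{1/I(k)+o(1)}.$$
More precisely, $D_k(n)\le\lfloor n^{1/I(k)}\rfloor-1$. If the set of positive integers $\{m,m+1,\dots,N\}$ has no sum-free $k$-colouring, then for large $n$
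$$\min\{D_k(n),M_{k+1}(n)\}\ge c\,\frac{n^{m/N}}{(\log n)^m},\qquad c=c(k,N)>0. \tag{3}$$

For few colours we obtain sharp results.

**Theorem 2.** For all sufficiently large $n$,
$$D_2(n)=\lfloor n^{1/5}\rfloor-1\qquad\text{and}\qquad D_3(n)=\lfloor n^{1/14}\rfloor-1.$$

The new case is $k=3$. The case $k=2$ also follows by applying Hu's theorem [Hu] to the powers of each integer that is not a perfect power. For $k=3$ that argument would need the three-colour Abbott–Wang conjecture, which [MMP] lists as open.

**Theorem 3.** As $n\to\infty$,
$$M_3(n)=\Big(\frac1{10}+o(1)\Big)(2n)^{1/5}\log n,\qquad M_4(n)=\Big(\frac1{28}+o(1)\Big)(2n)^{1/14}\log n.$$

This answers Prendiville's original question asymptotically. Theorems 2 and 3 both rest on a stability theorem.

**Theorem 4.** Let $k\in\{2,3\}$ and $X=n^{1/S(k)}$. For every $\varepsilon>0$ there is $\delta>0$ such that the following hold for large $n$.

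(a) If $V\subseteq[2,n]$ has a product-free $k$-colouring and $|[2,n]\setminus V|\le X^{1+\delta}$, then $V\cap[2,X^{1-\varepsilon}]=\emptyset$.

(b) If a $(k+1)$-colouring of $[2,n]$ has at most $X^{1+\delta}$ monochromatic solutions of $xy=z$, then $[2,X^{1-\varepsilon}]$ is monochromatic.

### Method

The lower bounds in (1) and (2) use the powers $a,a^2,\dots$ of a single integer. We use products of independently chosen integers instead. A standard application of Ramsey's theorem makes the colour of such a product depend only on its number of factors. There are far more products of $m$ factors than $m$th powers, and this gives the exponent $m/N$ in (3).

The idea of eliminating one colour by multiplying by powers of $2$ comes from [ACOS], where it is carried out with van der Waerden's theorem.

The proofs use only Ramsey's theorem, compactness for finite colourings, Chebyshev's lower bound for the number of primes, and the divisor bound $\tau(z)=z^{o(1)}$.

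## 2. The exponent for every number of colours

**Lemma 2.1.** The number $I(k)$ is the infimum of $N/m$ over all positive integers $m\le N$ such that $\{m,\dots,N\}$ has no sum-free $k$-colouring. Moreover, every finite set $F$ of positive reals with $\max F/\min F<I(k)$ has a sum-free $k$-colouring.

*Proof.* Call this infimum $J$. Scaling by $1/m$ shows that $I(k)\le J$.

Let $F$ be a finite set of positive reals with $\max F/\min F<J$. Approximate a basis of the $\mathbb Q$-span of $F$ by rationals, and clear denominators. This gives an additive map that sends $F$ into a set $\{m,\dots,N\}$ of positive integers with $N/m<J$. That set has a sum-free $k$-colouring, which pulls back to $F$.

By compactness, $[1,T]$ has a sum-free $k$-colouring whenever $T<J$. Hence $I(k)=J$. ∎

**Lemma 2.2 (transfer).** For all positive integers $q,w,N$ there is $\eta>0$ with the following property. Let $\varphi$ be a $q$-colouring of $\mathbb N$, let $U\subset\mathbb N$ have at most $w$ elements, and let $P\subset\mathbb N$ be finite and nonempty. Let $\rho_i$ be the maximum number of ways to write an integer as an ordered product of $i$ elements of $P$.

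Then there are colours $\psi(i,u)$, for $1\le i\le N$ and $u\in U$, and sets $Z_i$ of products of $i$ elements of $P$, such that

1. $|Z_i|\ge\eta|P|^i/\rho_i$;
2. $\varphi(uz)=\psi(i,u)$ for all $z\in Z_i$ and $u\in U$;
3. $Z_{a+b}\subseteq Z_a\cdot Z_b$ whenever $a,b\ge1$ and $a+b\le N$.

*Proof.* For a sequence $(p_1,p_2,\dots)$ and a finite index set $E$, put $p_E=\prod_{e\in E}p_e$. Call a sequence of length $N$ *homogeneous* if the vector $(\varphi(up_E))_{u\in U}$ depends only on $|E|$.

Apply Ramsey's theorem successively to subsets of sizes $1,\dots,N$. We obtain $L=L(q,w,N)$ such that every sequence of length $L$ has a homogeneous subsequence of length $N$. Taking a uniformly random sequence in $P^L$ and using the union bound, we see that at least a proportion $\binom LN^{-1}$ of $P^N$ is homogeneous.

Each homogeneous sequence determines one of at most $q^{wN}$ tables $\psi$. Put $\eta=q^{-wN}\binom LN^{-1}$. Then some set $H$ of at least $\eta|P|^N$ homogeneous sequences has a common table $\psi$. Let
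$$Z_i=\{p_E: p\in H,\ |E|=i\}.$$
Properties 2 and 3 are immediate. The sequences in $H$ have at least $\eta|P|^i$ distinct initial segments of length $i$, which gives property 1. ∎

If $P$ consists of primes, then $\rho_i\le i!$. We use the lemma through two consequences.

* **(R1)** If $\psi(a,u)=\psi(b,v)=\psi(a+b,uv)$, then there are at least $|Z_{a+b}|$ monochromatic triples $(uz',vz'',uvz)$. Here $z=z'z''$ runs over $Z_{a+b}$, with $z'\in Z_a$ and $z''\in Z_b$.
* **(R2)** If $\varphi(v)=\psi(i,u)=\psi(i,uv)$, then there are at least $|Z_i|$ monochromatic triples $(v,uz,uvz)$, with $z\in Z_i$.

Colourings of $[2,n]$ are extended arbitrarily to $\mathbb N$. In each application, the triples we count will lie in $[2,n]$.

**Lemma 2.3 (eliminating a colour).** For all $r,N$ there is $W$ such that every $r$-colouring $\varphi$ of $\{2,2^2,\dots,2^W\}$ has a colour $G$ with the following property. Call $E\subseteq\{0,\dots,W\}$ *sparse* if no $j<j'$ in $E$ satisfy $\varphi(2^{j'-j})=G$. Given at most $2N$ pairs $(i,E)$ with $1\le i\le N$ and $E$ sparse, there is an integer $0\le\lambda\le W/N$ such that $\lambda i\notin E$ for every pair.

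*Proof.* Put $L=4N^2$. Let $R$ be the $r$-colour Ramsey number of $K_L$, and let $W=NR$. Give a pair $a<b$ in $\{1,\dots,R\}$ the colour $\varphi(2^{b-a})$. There are $j_1<\dots<j_L$ all of whose pairs have the same colour $G$.

If $E$ is sparse, then $E+j_1,\dots,E+j_L$ are disjoint subsets of $\{1,\dots,W+R\}$. Hence $|E|\le 2NR/L=R/(2N)$. The given pairs therefore exclude at most $R$ of the $R+1$ values $\lambda\in\{0,\dots,R\}$. ∎

### Proof of Theorem 1

*Upper bounds.* Put $X=n^{1/I(k)}$. Apply Lemma 2.1 to the logarithms of the integers in $(X,n]$. It shows that these integers have a product-free $k$-colouring, so $D_k(n)\le\lfloor X\rfloor-1$. Giving $[2,X]$ a new colour yields $M_{k+1}(n)\le X(1+\log X)$, as in [ACOS].

By Lemma 2.1, it remains to prove (3). Suppose that $\{m,\dots,N\}$ has no sum-free $k$-colouring.

*Lower bound for $D_k$.* Let $V\subseteq[2,n]$ have a product-free $k$-colouring. Give all other positive integers a new colour $G$. Apply Lemma 2.2 with $U=\{1\}$ and with $P$ the set of primes up to $n^{1/N}$. Every $Z_i$ lies in $[2,n]$.

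If $\psi(i,1)\ne G$ for all $m\le i\le N$, then $i\mapsto\psi(i,1)$ is a $k$-colouring of $\{m,\dots,N\}$, so it has a monochromatic sum. By (R1), $V$ contains a monochromatic product, a contradiction. Hence $\psi(i,1)=G$ for some $i\ge m$, and
$$|[2,n]\setminus V|\ge|Z_i|\ge\frac{\eta}{N!}|P|^m\ge c\,\frac{n^{m/N}}{(\log n)^m}.$$

*Lower bound for $M_{k+1}$.* Let $\varphi$ be a $(k+1)$-colouring of $[2,n]$. Take $W$ and $G$ from Lemma 2.3. Apply Lemma 2.2 with $U=\{2^j:0\le j\le W\}$ and with $P$ the set of primes up to $(n/2^W)^{1/N}$. Every set $uZ_i$ lies in $[2,n]$. It suffices to find $|Z_i|$ monochromatic solutions for some $i\ge m$.

For $m\le i\le N$, let $E_i=\{j:\psi(i,2^j)=G\}$. If some $E_i$ is not sparse, then (R2) gives the required solutions. Otherwise, choose $\lambda$ by Lemma 2.3 so that $\lambda i\notin E_i$ for all these $i$. Then $i\mapsto\psi(i,2^{\lambda i})$ is a $k$-colouring of $\{m,\dots,N\}$. It has a monochromatic sum, and (R1) gives the required solutions. ∎

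## 3. Rigidity of sum-free colourings

In Sections 3–5, we take $k\in\{2,3\}$ and $S=S(k)\in\{5,14\}$. Let $\chi$ be the colouring with classes
$$A:\ \{1,4,10,13\},\qquad B:\ \{2,3,11,12\},\qquad C:\ \{5,6,7,8,9\}.$$
When $k=2$ we restrict it to $\{1,2,3,4\}$. It has no monochromatic solution of $a+b=c$ or of $a+b+1=c$. We use the same letter for a colour and its class.

The first lemma is well known. We include a proof for completeness.

**Lemma 3.1.** Up to renaming the colours, every sum-free $k$-colouring of $\{1,\dots,S-1\}$ agrees with $\chi$, except possibly at $7$.

*Proof.* Name the colours so that $1\in A$ and $2\in B$. Then $4\notin B$. For $k=2$ this forces $4\in A$ and $3\in B$. For $k=3$ there are five cases, since $3$ and $4$ cannot both lie in $A$.

*Case 1: $4\in A$, $3\in B$.* Then $5\in C$ and $6\notin B$. If $6\in A$, then $10\in B$ and so $7,12\in C$, contradicting $5+7=12$. Thus $6\in C$. If $10\in B$, then $8\in C$ and $12\in A$, so $13=1+12=3+10=5+8$ has no colour. Thus $10\in A$. This forces, in turn, $11\in B$, then $8,9\in C$, then $13\in A$, and finally $12\in B$, as claimed.

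*Case 2: $4\in A$, $3\in C$.* Then $5,8\notin A$ and $6\notin C$. Suppose $6\in A$, so that $7,10\notin A$. Then $5\in B$ forces $7,10\in C$, while $5\in C$ forces $8,10\in B$. Both are impossible. So $6\in B$. This forces $8\in C$, $5\in B$, $11\in A$, and then $7,10\in C$, which is impossible.

*Case 3: $4\in C$, $3\in A$.* Either $8\in A$, or $8\in B$, which forces $6\in C$ and $10\in A$. In both cases $5,7,9,11\notin A$. Since $4\in C$, each of $\{5,9\}$ and $\{7,11\}$ meets $B$. Since $2\in B$, we must have $5,11\in B$ and $7,9\in C$. Then $6\in C$ and $10\in A$, so $13=3+10=2+11=4+9$ has no colour.

*Case 4: $4\in C$, $3\in B$.* Then $5,6\notin B$. If $5\in A$, we get in turn $6\in C$, $10\in B$, $8\in A$, $7\in C$. Then $13=5+8=3+10=6+7$ has no colour. So $5\in C$ and $8,9,10\notin C$. We have $9\in B$, since otherwise $8,10\in B$. Hence $6,7,11,12\notin B$. One of $6,7$ lies in $C$, and either choice excludes both $11$ and $12$ from $C$. So $11,12\in A$, which is impossible.

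*Case 5: $3,4\in C$.* Then $6,7,8\notin C$. We have $7\in B$, since otherwise $6,8\in B$. Hence $5,9\notin B$. If $5\in C$, then $9\in A$ and $8,10\in B$, which is impossible. If $5\in A$, then $6\in B$, $8\in A$ and $9\in C$. Now $13=5+8=6+7=4+9$ has no colour. ∎

Let $\Omega$ be a subset of an abelian group, with a sum-free $k$-colouring. Call $u$ *full* if $u,2u,\dots,(S-1)u\in\Omega$. By Lemma 3.1, a full element $u$ has a *type*: the permutation $\sigma$ of the colours such that $iu$ has colour $\sigma(\chi(i))$ for all $1\le i<S$ with $i\ne7$.

**Lemma 3.2.** In a $25$-term arithmetic progression of full elements, all terms have the same type.

*Proof.* We repeatedly use the following observation. Suppose that $u',u''$ have the identity type and $v$ has type $\sigma$. If $\ell v=au'\pm bu''$, where $a,b,\ell\ne7$ and $\chi(a)=\chi(b)$, then $\sigma(\chi(\ell))\ne\chi(a)$. By renaming the colours, we may take any one type to be the identity.

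*Midpoints.* Suppose that $2v=u'+u''$, where $u',u''$ have the identity type. The equations $2av=au'+au''$ for $a=1,3,4$ give
$$\sigma(B)\ne A,\qquad\sigma(C)\ne B,\qquad\sigma(C)\ne A.$$
Thus $\sigma$ is the identity. For $k=2$, only $a=1$ is needed.

Write the progression as $(u_j)$, and consider the indices of a given type. Consecutive such indices differ by an odd number, since otherwise their midpoint would have that type. If $j<j'<j''$ are consecutive such indices, then $j''-j$ is even, and so $j'=(j+j'')/2$. Hence the indices of each type form an arithmetic progression with odd difference.

*Extension.* Suppose that $v$ is full and that $w_p=v-pe$ has the identity type for $p=1,\dots,5$. The equations
$$3v=4w_1-w_4,\qquad 3v=9w_2-6w_3,\qquad 6v=10w_2-4w_5$$
give $\sigma(B)\ne A$, $\sigma(B)\ne C$ and $\sigma(C)\ne A$. Thus $v$ has the identity type. For $k=2$, only the first equation is needed.

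*Conclusion.* There are at most six types, so the most frequent one occurs at least five times. Take it to be the identity. Its indices have common difference $d\in\{1,3,5\}$. By the extension step, they form a whole residue class modulo $d$ within the index range. It suffices to show that $d=1$. For $k=2$ this holds because the type occurs at least $13$ times.

For $k=3$, shift the indices so that $0$ lies in this residue class and $-5,\dots,9$ lie in the range. Let $\sigma$ be the type of $u_1$. If $d=3$, then
$$3u_1=4u_0-u_{-3},\qquad3u_1=8u_6-5u_9,\qquad6u_1=10u_3-4u_6$$
give $\sigma(B)\notin\{A,C\}$ and $\sigma(C)\ne A$. If $d=5$, then
$$5u_1=4u_0+u_5,\qquad5u_1=3u_5+2u_{-5},\qquad10u_1=12u_0-2u_{-5}$$
give $\sigma(C)\notin\{A,B\}$ and $\sigma(A)\ne B$. In both cases $u_1$ has the identity type, a contradiction. ∎

In the next two lemmas, all intervals are intervals of rational numbers.

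**Lemma 3.3.** Up to renaming the colours, every sum-free $k$-colouring of $(1,S)$ satisfies
$$A\supseteq(1,2)\cup(4,5),\qquad B\supseteq(2,4),$$
and, if $k=3$, also $C\supseteq(5,7)\cup(8,10)$.

*Proof.* All points of $(1,S/(S-1))$ are full, and any two of them are the ends of a $25$-term progression. By Lemma 3.2 we may assume that $(i,\,iS/(S-1))$ has colour $\chi(i)$ for each $1\le i<S$ with $i\ne7$. We now use that each class $Q$ misses $Q+Q$ and $Q-Q$.

Let $k=2$. The class $B$ misses $(3,3.75)-(2,2.5)$, so $(1,1.75)\subseteq A$. Then $A$ misses $(2,3.5)$ and $(4,5)-(1,1.75)=(2.25,4)$, so $(2,4)\subseteq B$. Then $B$ misses $(1,2)$, so $(1,2)\subseteq A$. We already know that $(4,5)\subseteq A$.

Let $k=3$. We start from
$$A\supseteq(10,10.76)\cup(13,14),\qquad B\supseteq(11,11.84)\cup(12,12.92),$$
$$C\supseteq(5,5.38)\cup(6,6.46)\cup(8,8.61)\cup(9,9.69),$$
and argue as follows.

1. $C-C$ contains $(0.39,1.69)$, $(1.54,2.61)$, $(2.54,3.69)$ and $(3.62,4.69)$. So $C$ misses $(1,4.69)$.
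2. $B-B\supseteq(0.16,1.92)$, so $(1,1.92)\subseteq A$.
3. $A+A\supseteq(2,3.84)$ and $A-A\supseteq(2.24,4)$, so $(2,4)\subseteq B$. Then $B-B\supseteq(1,2)$, so $(1,2)\subseteq A$.
4. $B+B\supseteq(4,8)$ and $B-B\supseteq(7,9.84)\cup(8,10.92)$. So $B$ misses $(4,10.92)$, and $(4,4.69)\subseteq A$.
5. $A-A\supseteq(8,9.76)\cup(8.31,10)$, so $(8,10)\subseteq C$.
6. $C-C\supseteq(2.62,5)$, so $(4,5)\subseteq A$. Then $A+A\supseteq(5,7)$, so $(5,7)\subseteq C$. ∎

The next lemma is the obstruction behind Theorem 4. In the application, the point $0$ represents a small integer $x$, and $\beta$ records the colours of certain multiples of $x$.

**Lemma 3.4.** Let $T\in(S-1,S)$ be rational. There is a positive integer $d$ such that the following holds. For any $k$-colourings
$$\alpha\ \text{ of }\ (1,S)\cap\tfrac1d\mathbb Z,\qquad\beta\ \text{ of }\ \{0\}\cup\big((1,T)\cap\tfrac1d\mathbb Z\big)$$
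from the same set of $k$ colours, there are $s,t$ with
$$\alpha(s)=\alpha(t)=\alpha(s+t)\qquad\text{or}\qquad\beta(s)=\alpha(t)=\beta(s+t). \tag{4}$$

*Proof.* By compactness, it suffices to prove this with $\mathbb Q$ in place of $\frac1d\mathbb Z$. Suppose that (4) never holds. Name the colours as in Lemma 3.3, applied to $\alpha$, and let $A',B',C'$ be the corresponding classes of $\beta$. Then:

* $A'$ has no difference in $(1,2)\cup(4,5)$;
* $B'$ has no difference in $(2,4)$;
* $C'$ has no difference in $(5,7)\cup(8,10)$.

For $k=2$ we put $C'=\emptyset$.

*Claim 1. If $C'\cap(1,4+\kappa)$ is finite for some $\kappa>0$, then $0\in C'$.*

We may assume that $\kappa<1$ and $4+\kappa<T$. If $0\in A'$, then all but finitely many points of $(1,2)\cup(4,4+\kappa)$ lie in $B'$. If $0\in B'$, then all but finitely many points of $(2,4)$ lie in $A'$. Both alternatives produce a forbidden difference, which proves the claim.

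Claim 1 settles $k=2$. From now on let $k=3$, so $T>13$.

*Claim 2. Every five-term progression in $(1,T)$ with difference in $(1,4/3)$ meets $C'$.*

Suppose not. No two consecutive terms lie in $A'$, and no two terms that are two or three steps apart lie in $B'$. So $B'$ contains one of the first two terms and one of the last two, and these must be the first and the fifth. Then the second and third terms both lie in $A'$, a contradiction. This proves the claim.

Let $c\in C'\cap(1,T-9)$. For small rational $f>0$, consider the progression
$$c+5+\tfrac f3,\quad c+6+\tfrac{2f}3,\quad c+7+f,\quad c+8+\tfrac{4f}3,\quad c+9+\tfrac{5f}3.$$
All terms except the middle one are at a forbidden distance from $c$. So $c+7+f\in C'$ for all small $f>0$. It follows that $C'$ contains no $c'\in(c,c+1]$, because $c+7+f-c'\in(5,7)$ for small $f$.

Hence $C'\cap(1,T-9)$ is finite. The reflection $t\mapsto T+1-t$ shows in the same way that $C'\cap(10,T)$ is finite.

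Since $T-9>4$, Claim 1 gives $0\in C'$. So $C'$ misses $(8,10)$, and $C'\cap(8,T)$ is finite. The interval $(8,T)$ has length greater than $5$, so it contains a five-term progression of difference $1.1$ that avoids $C'$. This contradicts Claim 2. ∎

The last lemma of this section is responsible for the constants in Theorem 3. We call $i$ the *level* of a point $(i,j)\in\mathbb Z^2$.

**Lemma 3.5.** For every integer $h\ge1$, the following holds for all sufficiently large $W$. Let
$$\Omega=\big(\{1,\dots,S-1\}\times\{0,\dots,W\}\big)\ \cup\ \big(\{S\}\times\{0,\dots,Sh-1\}\big).$$
Delete at most $h-1$ points of level $1$ and at most one point of each other level. Then the remaining set has no sum-free $k$-colouring.

*Proof.* Regard "deleted" as an extra colour. By compactness, it suffices to treat $W=\infty$. Suppose that there is such a colouring.

Only finitely many points are deleted, so $(1,\lambda)$ is full for all large $\lambda$. By Lemma 3.2, we may assume that
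$$(i,i\lambda)\text{ has colour }\chi(i)\quad\text{for all large }\lambda\text{ and all }i<S,\ i\ne7. \tag{5}$$

For $i\ne7$, the table below expresses $i$ as a sum or difference of two numbers from each class of $\chi$ that does not contain $i$. For $k=2$, use only rows $1$–$5$ and columns $A,B$.

| $i$ | $A$ | $B$ | $C$ |
|---|---|---|---|
| 1 | | 3−2 | 6−5 |
| 2 | 1+1 | | 8−6 |
| 3 | 4−1 | | 8−5 |
| 4 | | 2+2 | 9−5 |
| 5 | 1+4 | 2+3 | |
| 6 | 10−4 | 3+3 | |
| 8 | 4+4 | 11−3 | |
| 9 | 10−1 | 11−2 | |
| 10 | | 12−2 | 5+5 |
| 11 | 1+10 | | 5+6 |
| 12 | 13−1 | | 6+6 |
| 13 | | 2+11 | 5+8 |
| 14 | 1+13 | 2+12 | 5+9 |

*Step 1.* Call level $i$ *settled* if $(i,j)$ has colour $\chi(i)$ for all large $j$. We show that every level $i<S$ other than $7$ is settled.

Consider an entry $i=a\pm b$ in column $Q$. Suppose that $\gcd(a,b)=1$, or that one of the levels $a,b$ is settled. Then, by (5), every $(i,j)$ with $j$ large is a sum or difference of two points of colour $Q$. In the coprime case, this is seen by writing $j=a\lambda\pm b\mu$ with $\lambda,\mu$ large. So $(i,j)$ does not have colour $Q$.

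For $k=2$, this settles levels $1,2,3$ and then level $4$.

For $k=3$, it settles levels $1,3,5,9,11,13$. It also shows that, for large $j$, the only possible wrong colours on levels $2,4,8$ are $C,B,A$ respectively. Choose an undeleted point $(7,j_0)$.

* If it has colour $A$, then $(8,j)=(7,j_0)+(1,j-j_0)$ shows that level $8$ is settled.
* If it has colour $B$, then $(4,j)+(7,j_0)=(11,j+j_0)$ shows that level $4$ is settled.
* If it has colour $C$, then $(2,j)+(7,j_0)=(9,j+j_0)$ shows that level $2$ is settled.

The entries $4=2+2$, $8=4+4$ and $2=8-6$ now settle all three of these levels. Finally, the table settles levels $6$, $10$ and $12$, in that order.

*Step 2.* For $i<S$ with $i\ne7$, let $e_i$ be the number of points of level $i$ that are deleted or have a colour other than $\chi(i)$. By Step 1, $e_i$ is finite. For an entry in column $Q$ we have the following.

* If $i=a-b$, then no point of level $i$ has colour $Q$. Indeed, $(i,j)+(b,j')=(a,j+j')$, and we may take $j'$ large.
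* If $i=a+b$ and $j\ge e_a+e_b$, then $(i,j)$ does not have colour $Q$. Indeed, among the $j+1$ decompositions $(a,j')+(b,j-j')$, at least one has both summands of colour $Q$.

We claim that $e_i\le ih-1$. Row $1$ contains only differences, so $e_1\le h-1$. Let $i\ge2$. By induction, each entry $i=a+b$ has $e_a+e_b\le ih-2$. Hence every undeleted point $(i,j)$ with $j\ge ih-2$ has colour $\chi(i)$. This gives $e_i\le(ih-2)+1$, as claimed.

Row $S$ has a sum in every column. So neither $(S,Sh-2)$ nor $(S,Sh-1)$ can have any of the $k$ colours. At most one of them is deleted, a contradiction. ∎

## 4. Stability and the exact value

### Proof of Theorem 4

We may assume that $\varepsilon\in(0,1)$ is rational. Put $T=S-1+\varepsilon$, take $d$ from Lemma 3.4, and set $N=Sd$ and $\delta=1/(2d)$. Take $W$ from Lemma 2.3 with $r=k+1$.

Fix $x\in[2,X^{1-\varepsilon}]$. In both parts we apply Lemma 2.2 to a $(k+1)$-colouring $\varphi$, with
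$$P=\{\text{primes}\le X^{1/d}\},\qquad U=\{2^j,\ x2^j:0\le j\le W\}.$$
We use only the entries $\psi(i,2^j)$ with $d<i<Sd$ and the entries $\psi(i,x2^j)$ with $d<i<Td$.

For these entries, the elements of $uZ_i$ are at most $2^WX^{i/d}$ and $2^WX^{1-\varepsilon+i/d}$ respectively. Both exponents are strictly less than $S$. So, for large $n$ and uniformly in $x$ and $\varphi$,
$$uZ_i\subseteq[2,n]\qquad\text{and}\qquad|Z_i|\ge\frac\eta{N!}|P|^{d+1}>X^{1+\delta}. \tag{6}$$

(a) Let $\varphi$ be the colouring of $V$, with a new colour $G$ on all other positive integers. Suppose that $x\in V$. By (6), none of the entries we use equals $G$. Define $k$-colourings by
$$\alpha(i/d)=\psi(i,1),\qquad\beta(i/d)=\psi(i,x),\qquad\beta(0)=\varphi(x).$$
Lemma 3.4 gives an instance of (4). By (R1), or by (R2) if $s=0$, there is a monochromatic product in $V$. This is a contradiction.

(b) Let $\varphi$ be the given colouring, and let $G$ be the colour from Lemma 2.3. This colour does not depend on $x$. We show that $\varphi(x)=G$.

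Consider the sets $\{j:\psi(i,2^j)=G\}$ for $d<i<Sd$ and the sets $\{j:\psi(i,x2^j)=G\}$ for $d<i<Td$. They are all sparse, since otherwise (R2) and (6) give more than $X^{1+\delta}$ monochromatic solutions. By Lemma 2.3 there is $\lambda$ such that
$$\alpha(i/d)=\psi(i,2^{\lambda i})\qquad\text{and}\qquad\beta(i/d)=\psi(i,x2^{\lambda i})$$
never take the value $G$.

If $\varphi(x)\ne G$, put $\beta(0)=\varphi(x)$. Lemma 3.4 gives an instance of (4). Then (R1) or (R2), together with (6), gives more than $X^{1+\delta}$ monochromatic solutions. This is a contradiction. ∎

### Proof of Theorem 2

Since $I(k)=S$, Theorem 1 gives $D_k(n)\le\lfloor X\rfloor-1$, where $X=n^{1/S}$.

Let $V$ be a largest subset of $[2,n]$ with a product-free $k$-colouring. By Theorem 4(a) with $\varepsilon=1/S$, it omits all of $[2,X^{1-1/S}]$.

For each integer $a\in(X^{1-1/S},X]$, the definition of $S$ shows that $V$ omits an element of $\{a,a^2,\dots,a^S\}$. These sets lie above $X^{1-1/S}$. They are pairwise disjoint, because for $a,b$ in this range and $i<j\le S$,
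$$a^i\le X^{j-1}\le X^{j(1-1/S)}<b^j.$$
Hence $V$ omits at least $\lfloor X\rfloor-1$ elements. ∎

## 5. The sharp constants: proof of Theorem 3

Put
$$X=n^{1/S},\qquad \xi=(2n)^{1/S},\qquad Y=\xi/2.$$
Then $Y\le X$ and $\log Y\sim(\log n)/S$. We must show that $M_{k+1}(n)\sim Y\log Y$.

### Upper bound

We extend the two-colour example of [ACOS]. Partition $[2,n]$ into the blocks
$$G_1=[2,\xi/2],\qquad L_i=(\xi^i/2,\ \xi^{i+1}/4]\quad(1\le i<S),\qquad G_i=(\xi^i/4,\ \xi^i/2]\quad(2\le i\le S).$$
Give $L_i$ the colour $\chi(i)$, and give every $G_i$ a new colour $G$.

We have $L_aL_b\subseteq(\xi^{a+b}/4,\ \xi^{a+b+2}/16]$. This meets $L_c$ only if $c\in\{a+b,a+b+1\}$. So there is no monochromatic product in any colour of $\chi$.

Now consider products of two elements of colour $G$ that do not exceed $n$. For $a,b\ge2$ and $\xi\ge8$, those in $G_1G_a$ lie in $L_a$, and those in $G_aG_b$ lie in $L_{a+b-1}$. Those in $G_1G_1$ lie in $G_1\cup L_1$.

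Hence the monochromatic solutions are exactly the solutions inside $[2,Y]$. There are $Y\log Y+O(Y)$ of them.

### Lower bound

Let $\varphi$ be an optimal $(k+1)$-colouring. It has $O(X\log X)$ monochromatic solutions. Fix a small $\varepsilon>0$ and a large integer $K$. By Theorem 4(b), for large $n$ all of $[2,X^{1-\varepsilon}]$ has one colour $G$. Fix $W\ge SK$ such that Lemma 3.5 holds for all $h\le K$.

For an odd integer $a\in(Y/2^K,Y]$, define $h(a)\in\{1,\dots,K\}$ by
$$Y/2^{h(a)}<a\le Y/2^{h(a)-1}.$$
Thus exactly $h(a)$ of the numbers $a,2a,4a,\dots$ are at most $Y$. Call $a$ *bad* if fewer than $h(a)$ of the numbers $a,2a,\dots,2^Wa$ have colour $G$.

**Claim.** For large $n$, there are at most $KX^{2/3}$ bad integers.

*Proof.* Otherwise, for some $h\le K$, the set $P$ of bad $a$ with $h(a)=h$ has more than $X^{2/3}$ elements. Apply Lemma 2.2 to $P$, with $N=S$ and $U=\{2^j:0\le j\le W\}$. The divisor bound gives $\rho_i=X^{o(1)}$, so
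$$|Z_i|\ge X^{4/3-o(1)}\qquad(2\le i\le S). \tag{7}$$

Let $\Omega$ be as in Lemma 3.5. For $(i,j)\in\Omega$ we have $2^jZ_i\subseteq[2,n]$. For $i<S$ this holds because $n$ is large. For $i=S$ it follows from
$$2^{Sh-1}\big(Y/2^{h-1}\big)^S=2^{S-1}Y^S=n.$$

Colour $(i,j)\in\Omega$ by $\psi(i,2^j)$, and delete the points of colour $G$. At most $h-1$ points of level $1$ are deleted, because $Z_1$ is a nonempty subset of $P$.

All of $2,2^2,\dots,2^W$ have colour $G$. So if two points of some level $i\ge2$ are deleted, then (R2) gives $|Z_i|$ monochromatic solutions. Otherwise, Lemma 3.5 gives a monochromatic sum, and (R1) gives $|Z_i|$ monochromatic solutions for some $i\ge2$. By (7), both cases contradict the bound $O(X\log X)$. ∎

Let $\mathcal P$ be the set of integer pairs $(x,y)$ with $x,y\ge X^{2\varepsilon}$ and $xy\le Y$. Summing over $x$ gives
$$|\mathcal P|=Y\log(Y/X^{4\varepsilon})+O(Y)=(1-4\varepsilon+o(1))\,Y\log Y.$$
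For each pair, write $xy=2^ta$ with $a$ odd. We discard two kinds of pairs.

* Pairs with $a\le Y/2^K$. For a given $t$, there are $t+1$ ways to split $2^t$ between $x$ and $y$, and the odd parts of $x$ and $y$ have product at most $Y2^{-\max(K,t)}$. So the number of these pairs is at most
$$Y(1+\log Y)\sum_{t\ge0}(t+1)2^{-\max(K,t)}=O(K^22^{-K})\,Y\log Y.$$
* Pairs with $a$ bad. Here $t<K$, so by the Claim and the divisor bound there are at most $X^{2/3+o(1)}$ of them.

For each remaining pair we have $t<h(a)$, and $a$ is not bad. List as $j_0<j_1<\cdots$ the exponents $0\le j\le W$ for which $2^ja$ has colour $G$. Then $j_t$ exists and $j_t\ge t$. Map the pair $(x,y)$ to the solution
$$\big(2^{j_t-t}x,\ \ y,\ \ 2^{j_t}a\big).$$

Its first two entries lie between $2$ and $2^WX^{1-2\varepsilon}\le X^{1-\varepsilon}$. Its third entry is at most $2^WY\le n$. So all three entries lie in $[2,n]$ and have colour $G$. The map is injective, since the third entry determines $a$ and $t$, and the first two entries then determine $x$ and $y$.

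Consequently
$$M_{k+1}(n)\ge\big(1-4\varepsilon-O(K^22^{-K})-o(1)\big)\,Y\log Y.$$
Letting $\varepsilon\to0$ and $K\to\infty$ completes the proof. ∎

## 6. What remains open

Theorem 1 identifies the exponent as $1/I(k)$, but we do not compute $I(k)$ for $k\ge4$. By (3), every finite obstruction $\{m,\dots,N\}$ gives an explicit lower bound. If the infimum in Lemma 2.1 is attained, then $D_k(n)$ and $M_{k+1}(n)$ are determined up to a power of $\log n$.

For example, $\{3,\dots,123\}$ has no sum-free $4$-colouring exactly when the four-colour Rado number of $x+y+2=z$ is at most $121$. I recall the value $121$ from the computational literature on this family of Rado numbers (see [ABE]), but I have not verified it. Conditional on that value, $I(4)=41$, and both $D_4(n)$ and $M_5(n)$ equal $n^{1/41}(\log n)^{O(1)}$. None of Theorems 1–4 depends on it.
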